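\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ds}{\nabla^{\mathrm s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\Eh}{\mathcal E_h}
\newcommand{\cv}{\mathbf c}
\newcommand{\Id}{\mathrm{Id}}

\title{\textbf{Fully segregated implicit-explicit schemes of arbitrary order for incompressible flows with nonlinear viscosity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct implicit-explicit (IMEX) finite element schemes of arbitrary temporal order $k$ for incompressible flows with a variable, nonlinear or multivalued viscosity law. A time step consists of one scalar solve per velocity component, a pointwise stress update and a pressure update. All matrices are constant in time, and there is no inner iteration between these steps. For every viscosity contrast $\kappa$, and on Lipschitz polytopes, the schemes are energy stable with no time-step restriction and no regularity of the viscosity. For strongly monotone Lipschitz laws, such as Carreau's, and regular solutions, we prove the energy-norm error bound $O((\sqrt\kappa\,\tau)^k+\sqrt\kappa\,h^\ell)$ with no relation between $\tau$ and $h$. For Bingham fluids, the first-order scheme converges to any strong solution without regularisation of the law.
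\end{abstract}

\section{Introduction}

In blood, polymer melts, muds and thermally stratified fluids, the viscosity varies by orders of magnitude and usually depends on the flow itself. An implicit time step is then a nonlinear saddle-point problem in which all velocity components and the pressure interact. For constant viscosity, fractional-step methods reduce a step to a few scalar problems \cite{GMS}, and stable splittings of orders two to four are available \cite{HS}. One would like to have the same for variable viscosity. The difficulty is that the terms to be made explicit are then of highest differential order, and they are not small.

Barrenechea, Castillo and Pacheco \cite{BCP} proved the stability of several first-order, semi-discrete IMEX schemes that decouple the velocity components. These need either the viscosity $\nu$ at the new time level or a bound on $\nabla\nu$, which then enters an exponential factor. They left two problems open: to find and analyse schemes of second and higher order, and to prove stability and convergence of fully discrete schemes, in particular for nonlinear viscosity. Second-order stable schemes were later given in \cite{EBCP} for variable density and in \cite{CPGC} for viscosities that are Lipschitz in space; in both works they keep velocity and pressure coupled. Higher-order IMEX methods are compared numerically in \cite{GGS}, and projection methods for generalised Newtonian fluids are proposed in \cite{DY}. Error estimates for nonlinear laws are known for first-order schemes with an implicit stress \cite{BDR}, and for Bingham projection methods with an inner fixed-point iteration \cite{CCD}.

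This article answers both questions, by means of a new family of schemes. For every order $k$ and every finite viscosity contrast, it decouples the velocity components, the pressure and the constitutive law, using only constant scalar matrices. We prove unconditional energy stability (Theorem~\ref{th:stab}), optimal-order error estimates for velocity and stress (Theorem~\ref{th:err}), and convergence for solutions of low regularity, including yield-stress flows when $k=1$ (Theorem~\ref{th:rough}). To our knowledge, no unconditional convergence result of order two or higher was available for a fully segregated scheme with shear-dependent viscosity.

Several ingredients are borrowed. Constant-coefficient stabilisation goes back to Douglas and Dupont \cite{DD}, see also \cite{DS}, and incomplete iteration in time stepping to \cite{DDE}. The pointwise stress update comes from augmented Lagrangian methods \cite{FG}. Our first-order scheme performs one primal-dual iteration of Chambolle and Pock \cite{CP} per time step, and the pressure update is of rotational, or Cahouet--Chabard, type \cite{TMV,CC}. The filter $W$ below underlies the schemes of \cite{RSSZ,SSZ}, whose extrapolation error is $W^k$. Testing with a filtered unknown is the multiplier technique of \cite{NO}.

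The new idea is to use the extrapolation error $\delta W^{k-1}$, where $\delta$ is the backward difference. This operator has order $k$, yet it is arbitrarily close to $\delta$ in operator norm. The first-order scheme turns out to dissipate the velocity gradient, the stress and the pressure, in norms that match uniformly in $\tau$ and $h$. It therefore tolerates such a perturbation, whatever the nonlinearity.

Section~\ref{sec:pre} contains the model and the analytical tools. The schemes and their stability are the subject of Section~\ref{sec:stab}, and convergence is proved in Section~\ref{sec:conv}. Section~\ref{sec:sum} collects the results, Section~\ref{sec:impl} describes the implementation, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}

\subsection{Model problem}

Let $\Omega\subset\mathbb R^d$, $d=2$ or $3$, be a bounded connected Lipschitz polytope, and $Q=\Omega\times(0,T]$. We consider
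\begin{equation}\label{model}
\partial_tu+\cv(u)-\nabla\cdot\sigma+\nabla p=f,\qquad \nabla\cdot u=0,\qquad (\Ds u,\sigma)\in\A(x,t)\qquad\text{in }Q,
\end{equation}
with $u=0$ on $\partial\Omega$ and $u(0)=u_0$. Here $\Ds$ is the symmetric gradient, $\cv(u)=(\nabla\times u)\times u$ with the usual interpretation for $d=2$, and $p$ is the Bernoulli pressure with zero mean. Each $\A(x,t)$ is a maximal monotone graph in the symmetric matrices that contains $(0,0)$. We assume that, for some $0<m\le M$ and $\omega\ge0$, any two of its points satisfy
\begin{equation}\label{H}
(\sigma_1-\sigma_2):(\gamma_1-\gamma_2)\ \ge\ m|\gamma_1-\gamma_2|^2+M^{-1}|\sigma_1-\sigma_2|^2-\omega .
\end{equation}
We call $\kappa=M/m$ the contrast. The following laws are covered.
\begin{enumerate}
\item[(a)] $\sigma=2\nu(x,t)\gamma$ with $0<\nu_{\min}\le\nu\le\nu_{\max}$: take $m=\nu_{\min}$, $M=4\nu_{\max}$, $\omega=0$.
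\item[(b)] $\sigma=\Phi'(\gamma)$ with $2m\le\Phi''\le M/2$ and $\omega=0$, by averaging the inequalities of strong monotonicity and cocoercivity. For the Carreau viscosity
\[
\nu_\infty+(\nu_0-\nu_\infty)(1+2\lambda^2|\gamma|^2)^{-a},\qquad 0<\nu_\infty\le\nu_0,\quad 0\le a\le\tfrac12,
\]
this gives $m=\nu_\infty$ and $M=4\nu_0$.
\item[(c)] Any law that is $2m$-strongly monotone and $L$-Lipschitz: take $M=L^2/m$, $\omega=0$.
\item[(d)] Any $2m$-strongly monotone graph with $|\sigma_1-\sigma_2|\le L(1+|\gamma_1-\gamma_2|)$. Here \eqref{H} holds for \emph{every} large $M$, with $\omega=2L^2/M$. This includes Bingham fluids, and shear-thinning Herschel--Bulkley fluids with a Newtonian part.
\end{enumerate}

\subsection{Finite element spaces}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm. For $v\in H^1_0(\Omega)^d$, the norms of $\Ds v$, $\nabla\cdot v$ and $\nabla\times v$ are at most $\|\nabla v\|$, and $\|\nabla v\|^2\le2\|\Ds v\|^2$.

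On quasi-uniform, shape-regular simplicial meshes, let $V_h\subset H^1_0(\Omega)^d$ be a product of $d$ equal scalar finite element spaces, and let $Q_h\subset H^1(\Omega)\cap L^2_0(\Omega)$ be a Lagrange space. Let $P_h$ be the $L^2$ projection onto $Q_h$, which is $H^1$-stable on such meshes. We assume that there is a linear Fortin operator $\Pi:L^2(\Omega)^d\to V_h$ with
\begin{equation}\label{fortin}
(\Pi v-v,\nabla q)=0\quad\forall q\in Q_h,\qquad\|\Pi v\|\le C\|v\|,\qquad\|\nabla\Pi v\|\le C\|\nabla v\|\quad(v\in H^1_0).
\end{equation}
We also assume that $\Pi$ and $P_h$ have the usual approximation properties of a pair of order $\ell\ge1$. Such operators are constructed in \cite{MSW} for the Mini element and the planar Taylor--Hood element. More generally, one exists whenever the Bercovier--Pironneau inequality $\|\nabla q\|\le C\sup_{v\in V_h}(v,\nabla q)/\|v\|$ holds \cite{BP}: add to an $L^2$-stable quasi-interpolant the smallest correction that restores the first property in \eqref{fortin}, and use an inverse inequality.

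The stress is stored at quadrature nodes. Let $\mathcal P_h$ be the space of discontinuous, symmetric tensor-valued piecewise polynomials of a fixed degree $\ge\ell-1$, chosen so that $\Ds V_h\subset\mathcal P_h$. Let $P$ be the $L^2$ projection onto it. We fix a quadrature rule with positive weights and interior nodes $x_j$ that is exact for products of two elements of $\mathcal P_h$. The space of nodal values is $\Sigma_h$, with product $(\cdot,\cdot)_h$ and norm $\|\cdot\|_h$. Loads and the convective term are integrated exactly.

Let $\tau=T/N$, $t_n=n\tau$, and $r>0$. With $-\Delta_h$ the discrete Neumann Laplacian on $Q_h$, define
\[
G=r\,\Id+\tau^{-1}(-\Delta_h)^{-1},\qquad\|q\|_{G^{-1}}^2=(G^{-1}q,q),\qquad\|v\|_\tau^2=\tau^{-1}\|v\|^2+r\|\nabla v\|^2 .
\]
For functionals on $V_h$, the norms dual to $\|\nabla\cdot\|$ and $\|\cdot\|_\tau$, that is, to the $H^1$ seminorm and the norm just defined, are written $\|\cdot\|_{-1}$ and $\|\cdot\|_*$. The next result is essentially that of \cite{MSW}.

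\begin{lemma}[Uniform inf-sup condition]\label{lem:infsup}
There is $\beta>0$, independent of $h$, $\tau$ and $r$, such that
\[
\beta\|q\|_{G^{-1}}\le\sup_{v\in V_h}\frac{(q,\nabla\cdot v)}{\|v\|_\tau}\qquad\forall q\in Q_h .
\]
\end{lemma}
\begin{proof}
On a bounded Lipschitz domain, the Bogovskii operator $\mathcal B:L^2_0\to H^1_0$ satisfies $\nabla\cdot\mathcal B\phi=\phi$, $\|\nabla\mathcal B\phi\|\le C\|\phi\|$ and $\|\mathcal B\phi\|\le C\|\phi\|_{(H^1)'}$, see \cite{GHH}. For $\phi\in Q_h$, the stability of $P_h$ gives $\|\phi\|_{(H^1)'}^2\le C((-\Delta_h)^{-1}\phi,\phi)$. Take $\phi=G^{-1}q$ and $v=\Pi\mathcal B\phi$. Then $(q,\nabla\cdot v)=\|q\|_{G^{-1}}^2$ and $\|v\|_\tau^2\le C(G\phi,\phi)=C\|q\|_{G^{-1}}^2$.
\end{proof}

\subsection{Useful notation, identities and inequalities}

For sequences $x=(x^n)_{n\in\mathbb Z}$, let $(zx)^n=x^{n-1}$ and $\delta=1-z$. A power series $A=\sum_{j\ge0}a_jz^j$ acts by convolution. We write $Ax^n$ for $(Ax)^n$, and set $|A|_1=\sum_j|a_j|$ and
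\[
[x]^2=\sum_{n=1}^N\|x^n\|^2 ,
\]
where a subscript on the bracket indicates the norm used. Sums without limits run over $1\le n\le N$. If $x$ and $y$ vanish for $n\le0$, then $[Ax]\le|A|_1[x]$, likewise for $\ell^1$ and $\ell^\infty$ norms in time, and
\begin{align}
\sum(\delta x^n,x^n)&=\tfrac12\big(\|x^N\|^2+[\delta x]^2\big),\label{id}\\
\Big|\sum(\delta y^n,x^n)\Big|&=\Big|(y^N,x^N)-\sum(y^{n-1},\delta x^n)\Big|\le[y]\big(\|x^N\|^2+[\delta x]^2\big)^{1/2}.\label{sbp}
\end{align}

Fix $k\ge1$ and $\eps\in(0,1)$, and let $\rho=1-\eps$. We introduce a moving average and its complement,
\[
F=\frac{\eps z}{1-\rho z},\qquad W=1-F=\frac{\delta}{1-\rho z},
\]
which satisfy $|F|_1=1$, $|W|_1\le2$ and $\delta F=\eps zW$. The schemes are built from
\begin{equation}\label{EB}
E=\delta W^{k-1},\qquad B=\delta+(1-W^{k-1})\sum_{j=2}^k\frac{\delta^j}{j}.
\end{equation}
Since $E(0)=B(0)=1$, the extrapolations
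\[
x^\star=x-Ex,\qquad x^\sharp=x-\delta Ex
\]
involve only earlier time levels.

These operators are \emph{close to first order}. Indeed, $1-W^{k-1}=F\sum_{i=0}^{k-2}W^i$ gives
\begin{equation}\label{close}
|E-\delta|_1\le2^k\eps,\qquad B=\delta+\delta^2FX,\qquad X=\sum_{i=0}^{k-2}W^i\sum_{j=2}^k\frac{\delta^{j-2}}{j}.
\end{equation}
Here $|X|_1\le b$ with $b$ depending only on $k$. In particular, $|E/\delta|_1$ and $|B/\delta|_1$ are bounded independently of $\eps$. They are also \emph{accurate to order $k$}. With $B_k=\sum_{j=1}^k\delta^j/j$ the backward differentiation formula,
\begin{equation}\label{order}
E=\frac{\delta^k}{(1-\rho z)^{k-1}},\qquad B-B_k=-\frac{\delta^{k+1}}{(1-\rho z)^{k-1}}\sum_{j=2}^k\frac{\delta^{j-2}}j,\qquad\big|(1-\rho z)^{1-k}\big|_1=\eps^{1-k}.
\end{equation}

\begin{lemma}[A multiplier close to the identity]\label{lem:mult}
Let $\theta=2b^2+1$ and $8b^2\theta^2\eps^2\le1$. If $e$ vanishes for $n\le0$ and $v=e+\theta\eps We$, then
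\[
\sum(Be^n,v^n)\ge\tfrac14\big(\|e^N\|^2+[\delta e]^2\big),\qquad[v-e^\star]\le(\theta+2^{k-1})[\delta e].
\]
\end{lemma}
\begin{proof}
Let $w=We$, $y=zXw$ and $S^2=\|e^N\|^2+[\delta e]^2$. Then
\[
Be=\delta e+\eps\,\delta y,\qquad\delta e=w-\rho zw,\qquad[y]\le b[w],\qquad[\delta y]\le2b[\delta e].
\]
The product $(Be,v)$ consists of four terms. By \eqref{id}, \eqref{sbp} and Young's inequality,
\begin{align*}
\sum(\delta e^n,e^n)&=\tfrac12S^2,&\eps\sum(\delta y^n,e^n)&\ge-\tfrac18S^2-2b^2\eps^2[w]^2,\\
\theta\eps\sum(\delta e^n,w^n)&\ge\theta\eps^2[w]^2,&\theta\eps^2\sum(\delta y^n,w^n)&\ge-\tfrac18S^2-8b^2\theta^2\eps^4[w]^2 .
\end{align*}
Adding them proves the first claim. The second follows from $v-e^\star=\big(\theta\eps(1-\rho z)^{-1}+W^{k-1}\big)\delta e$.
\end{proof}

\section{Fractional-step schemes of arbitrary order}\label{sec:stab}

\subsection{The schemes}

Let $\alpha=1/10$. For $R>0$ define
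\[
T_R(a)=\frac{a}{\max\{1,|a|/R\}},\qquad\cv_R(a)=(\nabla\times a)\times T_R(a).
\]
The map $T_R$ is $1$-Lipschitz, and $\cv_R(a)=\cv(a)$ wherever $|a|\le R$.

We are given $k$ starting values $(u_h^n,\sigma_h^n,p_h^n)\in V_h\times\Sigma_h\times Q_h$, $1-k\le n\le0$, and extend them to all $n\le0$ as polynomials in $n$ of degree at most $k-1$. For $n\ge1$, first find $u_h^n\in V_h$ such that
\begin{equation}\label{S1}
\tfrac1\tau(Bu_h^n,v)+r(\nabla Eu_h^n,\nabla v)+(\sigma_h^{\sharp n},\Ds v)_h-(p_h^{\sharp n},\nabla\cdot v)+(\cv_R(u_h^{\star n}),v)=\langle f^n,v\rangle
\end{equation}
for all $v\in V_h$. Then find $\gamma_h^n,\sigma_h^n\in\Sigma_h$ and $p_h^n\in Q_h$ from
\begin{align}
E\sigma_h^n&=\alpha r(\Ds u_h^n-\gamma_h^n),\qquad(\gamma_h^n,\sigma_h^n)\in\A(x_j,t_n)\ \text{ at each node }x_j,\label{S2}\\
Ep_h^n&=-\alpha\,GP_h\nabla\cdot u_h^n.\label{S3}
\end{align}
Step \eqref{S1} consists of $d$ independent, symmetric positive definite scalar problems. Step \eqref{S2} has a unique solution by maximal monotonicity, and \eqref{S3} gives $p_h^n$ directly. For $k=1$ we have $B=E=\delta$ and $x^{\sharp n}=2x^{n-1}-x^{n-2}$, and $\eps$ does not appear.

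The parameters are required to satisfy
\begin{equation}\label{par}
m\le r\le\sqrt{mM},\qquad\eps\le c_0\mu,\qquad R^2=c_0\frac m\tau,\qquad\text{where }\mu:=\frac rM\le\frac mr\le1 .
\end{equation}
The number $c_0\in(0,1)$ depends only on $k$ and $\beta$. It is fixed in the proof of Proposition~\ref{prop:pert}, and any smaller value would also do. Nothing in \eqref{par} restricts $\tau$ or $h$. In this section, $C$ and $c_i$ depend only on $k$ and $\beta$, while $C_\Omega$ may also depend on $\Omega$, and $C_\eps$ on $\eps$.

\subsection{A linear estimate}

It is convenient to treat stress and pressure as one variable. Let $Y=\Sigma_h\times Q_h$, and define
\[
\langle(s,\pi),(s',\pi')\rangle_Y=r^{-1}(s,s')_h+(G^{-1}\pi,\pi'),\qquad Kv=\big(r\Ds v,\,-GP_h\nabla\cdot v\big).
\]
Then $\langle(s,\pi),Kv\rangle_Y=(s,\Ds v)_h-(\pi,\nabla\cdot v)$, and the equations in \eqref{S2}--\eqref{S3} read
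\[
Ku_h=\alpha^{-1}E(\sigma_h,p_h)+(r\gamma_h,0).
\]
Since $(\nabla\cdot v,q)=-(v,\nabla q)$, we have $((-\Delta_h)^{-1}P_h\nabla\cdot v,P_h\nabla\cdot v)\le\|v\|^2$. Hence
\begin{equation}\label{K}
\tfrac12r\|\nabla v\|^2\le\|Kv\|_Y^2\le2\|v\|_\tau^2 .
\end{equation}

\begin{lemma}[Dissipation of velocity, stress and pressure]\label{lem:core}
Let $m\le r\le\sqrt{mM}$. Let $e^n\in V_h$ and $\Lambda^n=(s^n,\pi^n)\in Y$ vanish for $n\le0$, and suppose that for $n\ge1$
\begin{align}
\tfrac1\tau(Be^n,w)+r(\nabla Ee^n,\nabla w)+\langle\Lambda^{\sharp n},Kw\rangle_Y&=\langle g^n,w\rangle\qquad\forall w\in V_h,\label{L1}\\
Ke^n&=\alpha^{-1}E\Lambda^n+(r\eta^n,0)+\varrho^n,\label{L2}\\
(s^n,\eta^n)_h&\ge m\|\eta^n\|_h^2+M^{-1}\|s^n\|_h^2-\omega^n.\label{L3}
\end{align}
There are $c_1,c_2>0$ such that, if $\eps\le c_1\mu$ and $v=e+\theta\eps We$, then
\[
c_2\Big(\|e^N\|_\tau^2+[\delta e]_\tau^2+m[\nabla e]^2+\mu[\Lambda]_Y^2\Big)\le\sum\langle g^n,v^n\rangle+\sum\omega^n+C\big(\mu[g]_*^2+\mu^{-1}[\varrho]_Y^2\big).
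\]
\end{lemma}
\begin{proof}
Set $w=v^n$ in \eqref{L1} and sum over $n$. Write $S^2=\|e^N\|_\tau^2+[\delta e]_\tau^2$. The first term is handled by Lemma~\ref{lem:mult}. In the other two, replace $E$ by $\delta$ and $v$ by $e$. By \eqref{close} and \eqref{K}, this costs at most $C\eps([Ke]_Y^2+[\Lambda]_Y^2)$. Using \eqref{id} for the second term, we get
\[
\tfrac14S^2+\sum\langle\Lambda^n-\delta^2\Lambda^n,Ke^n\rangle_Y\le\sum\langle g^n,v^n\rangle+C\eps\big([Ke]_Y^2+[\Lambda]_Y^2\big).
\]
By \eqref{sbp} and \eqref{K},
\[
\Big|\sum\langle\delta^2\Lambda^n,Ke^n\rangle_Y\Big|\le\sqrt2\,[\delta\Lambda]_YS\le\tfrac18S^2+4[\delta\Lambda]_Y^2 .
\]
By \eqref{L2}, \eqref{close}, \eqref{id} and $\alpha=1/10$,
\[
\sum\langle\Lambda^n,Ke^n\rangle_Y\ge5[\delta\Lambda]_Y^2+\sum(s^n,\eta^n)_h-[\varrho]_Y[\Lambda]_Y-C\eps[\Lambda]_Y^2 .
\]
Now define
\[
D=S^2+[\delta\Lambda]_Y^2+m[\eta]_h^2+M^{-1}[s]_h^2,\qquad Z^2=\frac mr[Ke]_Y^2+\mu[\Lambda]_Y^2 .
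\]
The three inequalities above, together with \eqref{L3} and $\mu\le m/r$, give
\begin{equation}\label{DZ}
\tfrac18D\le\sum\langle g^n,v^n\rangle+\sum\omega^n+\mu^{-1/2}[\varrho]_YZ+C\frac\eps\mu Z^2 .
\end{equation}

It remains to bound $Z$ by $D$. Since $|E/\delta|_1\le C$, equation \eqref{L2} yields
\[
[Ke]_Y^2\le C\big([\delta\Lambda]_Y^2+r[\eta]_h^2+[\varrho]_Y^2\big).
\]
For the pressure, Lemma~\ref{lem:infsup} and \eqref{L1} give
\[
\beta\|\pi^{\sharp n}\|_{G^{-1}}\le\tau^{-1/2}\|Be^n\|+r^{1/2}\|\nabla Ee^n\|+r^{-1/2}\|s^{\sharp n}\|_h+\|g^n\|_* .
\]
The operators $B$, $E$ and $\delta E$ are bounded multiples of $\delta$, and $\Lambda-\Lambda^\sharp=\delta E\Lambda$. Therefore
\[
[\Lambda]_Y^2\le C\big([\delta e]_\tau^2+[\delta\Lambda]_Y^2+r^{-1}[s]_h^2+[g]_*^2\big).
\]
As $\mu/r=1/M$, we conclude that $Z^2\le C(D+[\varrho]_Y^2+\mu[g]_*^2)$. Use this to bound half of the left-hand side of \eqref{DZ} from below. Young's inequality and a small $c_1$ then absorb the terms in $Z$ on the right. Finally, $m[\nabla e]^2+\mu[\Lambda]_Y^2\le2Z^2$ by \eqref{K}.
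\end{proof}

\subsection{Stability of the nonlinear schemes}

We compare the discrete solution with arbitrary sequences $(\tilde u^n,\tilde\sigma^n,\tilde p^n)\in V_h\times\Sigma_h\times Q_h$ that are polynomials of degree at most $k-1$ for $n\le0$, and with $\tilde\gamma^n\in\Sigma_h$ for $n\ge1$. Their residuals are defined as follows. The sequences satisfy \eqref{S1} with $f^n$ replaced by $f^n-g_1^n-g_2^n$, where $g_2^n\in L^2(\Omega)^d$, and
\[
\varrho_1=\alpha^{-1}E(\tilde\sigma,\tilde p)+(r\tilde\gamma,0)-K\tilde u .
\]
The starting error is
\[
\I^2=\max_{1-k\le n\le0}\Big(\tau\|u_h^n-\tilde u^n\|_\tau^2+\frac\tau r\|\sigma_h^n-\tilde\sigma^n\|_h^2+\frac\tau r\|p_h^n-\tilde p^n\|^2\Big).
\]
For a triple of sequences we write
\[
\mathcal N_N(e,s,\pi)=\max_{1\le n\le N}\|e^n\|^2+\tau\sum_{n=1}^N\Big(m\|\nabla e^n\|^2+M^{-1}\|s^n\|_h^2+\mu\|\pi^n\|_{G^{-1}}^2\Big).
\]

\begin{proposition}[Perturbation estimate]\label{prop:pert}
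Assume \eqref{par}. Suppose that $s^n=\sigma_h^n-\tilde\sigma^n$ and $\eta^n=\gamma_h^n-\tilde\gamma^n$ satisfy \eqref{L3} with $\omega^n\ge0$, and let $U=\max_{1\le n\le N}\|\nabla\tilde u^{\star n}\|$. Then
\[
\mathcal N_N(u_h-\tilde u,\sigma_h-\tilde\sigma,p_h-\tilde p)\le C\exp\big(C_\Omega m^{-3}U^4t_N\big)\,\mathcal R,
\]
where
\[
\mathcal R=C_\eps\I^2+\Big(\tau\sum\|g_2^n\|\Big)^2+\tau\sum\Big(\omega^n+m^{-1}\|g_1^n\|_{-1}^2+\mu^{-1}\|\varrho_1^n\|_Y^2\Big).
\]
\end{proposition}
\begin{proof}
Split $u_h-\tilde u=e+y$ and $(\sigma_h-\tilde\sigma,p_h-\tilde p)=\Lambda+\Lambda_-$, where $e,\Lambda$ are supported in $n\ge1$ and $y,\Lambda_-$ in $n\le0$. Then \eqref{L1}--\eqref{L3} hold with $g=\hat g_1+\hat g_2-g_3$, where
\begin{gather*}
\langle\hat g_1,w\rangle=\langle g_1,w\rangle-r(\nabla Ey,\nabla w)+\langle\delta E\Lambda_-,Kw\rangle_Y,\qquad\hat g_2=g_2-\tau^{-1}By,\\
g_3=\cv_R(u_h^\star)-\cv_R(\tilde u^\star),\qquad\varrho=\varrho_1+\alpha^{-1}E\Lambda_- .
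\end{gather*}

\emph{Starting values.} The coefficients of $A\in\{B,E,\delta E\}$ decay exponentially. So, in any norm,
\[
\sum_{n\ge1}\|Ay^n\|\le C_\eps\max_{1-k\le n\le0}\|y^n\|,
\]
and similarly for $\Lambda_-$. We also have $r/m\le\mu^{-1}\le\eps^{-1}$ and $\|q\|_{G^{-1}}^2\le r^{-1}\|q\|^2$. Hence replacing $(g_1,g_2,\varrho_1)$ by $(\hat g_1,\hat g_2,\varrho)$ only changes $\mathcal R$ by a constant factor and by the value of $C_\eps$. For the same reason, $y^\star=-Ey$ satisfies $[y^\star]^2+\tau m[\nabla y^\star]^2\le C_\eps\I^2$.

\emph{Linear residuals.} We have $[\nabla v]\le C[\nabla e]$ and $\max\|v^n\|\le C\max\|e^n\|$. With $J=\tau\sum\|\hat g_2^n\|$, it follows that
\begin{align*}
\sum\langle\hat g_1^n,v^n\rangle&\le\tfrac14c_2m[\nabla e]^2+Cm^{-1}[\hat g_1]_{-1}^2,&\mu[\hat g_1]_*^2&\le m^{-1}[\hat g_1]_{-1}^2,\\
\tau\sum(\hat g_2^n,v^n)&\le CJ\max_{n\le N}\|e^n\|,&\tau\mu[\hat g_2]_*^2&\le J^2 .
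\end{align*}

\emph{Convection.} Let $a=u_h^\star$, $\tilde a=\tilde u^\star$ and $\xi=a-\tilde a=e^\star+y^\star$. Then
\[
g_3=(\nabla\times\xi)\times T_R(a)+(\nabla\times\tilde a)\times\big(T_R(a)-T_R(\tilde a)\big).
\]
Pointwise, $T_R(a)=\chi(\tilde a+\xi)$ with $0<\chi\le1$. This gives the cancellation
\[
\big((\nabla\times\xi)\times T_R(a)\big)\cdot\xi=\chi\big((\nabla\times\xi)\times\tilde a\big)\cdot\xi .
\]
Write $v=(v-\xi)+\xi$ in the first part of $g_3$. The bound $|T_R|\le R$, H\"older's inequality and $H^1_0\subset L^6$ yield
\begin{align*}
|(g_3,v)|&\le R\|\nabla\xi\|\,\|v-\xi\|+C_\Omega U\|\xi\|_{L^3}\big(\|\nabla\xi\|+\|\nabla v\|\big),\\
\|g_3\|_*&\le\tau^{1/2}R\|\nabla\xi\|+C_\Omega r^{-1/2}U\|\xi\|_{L^3}.
\end{align*}
Now use $\tau R^2=c_0m$, the inequality $\|\xi\|_{L^3}^2\le C_\Omega\|\xi\|\,\|\nabla\xi\|$, and Young's inequality:
\[
\sum|(g_3^n,v^n)|+C\mu[g_3]_*^2\le C\sqrt{c_0}\Big(m[\nabla\xi]^2+m[\nabla v]^2+\tau^{-1}[v-\xi]^2\Big)+C_\Omega m^{-3}U^4[\xi]^2 .
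\]
Only $C_\Omega$ depends on $c_0$ here. By Lemma~\ref{lem:mult}, the expression in parentheses is at most
\[
C\big(m[\nabla e]^2+[\delta e]_\tau^2\big)+\tau^{-1}C_\eps\I^2 .
\]
We fix $c_0\le c_1$ so small that the terms in $e$ are absorbed by the left-hand side of Lemma~\ref{lem:core}. Since $e^\star$ involves only earlier levels, $[\xi]^2\le C\sum_{n<N}\|e^n\|^2+C_\eps\I^2$.

\emph{Conclusion.} Let $\Phi_n=\mathcal N_n(e,s,\pi)$. Multiply the estimate of Lemma~\ref{lem:core} by $\tau$, and apply it at every final level up to $N$. We obtain
\[
\Phi_N\le C\mathcal R+CJ\Phi_N^{1/2}+C_\Omega m^{-3}U^4\tau\Big(C_\eps\I^2+\sum_{n=1}^{N-1}\Phi_n\Big).
\]
The same holds with $N$ replaced by any earlier level. Young's inequality and the explicit discrete Gronwall inequality, which needs no restriction on $\tau$, finish the proof.
\end{proof}

\begin{theorem}[Unconditional energy stability at every order]\label{th:stab}
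Assume \eqref{H} and \eqref{par}. For every $k$, $h$, $\tau$ and $N$, the scheme \eqref{S1}--\eqref{S3} satisfies
\[
\mathcal N_N(u_h,\sigma_h,p_h)\le C_\eps\I^2+C\sum_{n=1}^N\tau\Big(m^{-1}\|f^n\|_{-1}^2+\omega|\Omega|\Big),
\]
where $\I$ is the size of the starting values, that is, the starting error relative to zero. The constants do not depend on $T$.
\end{theorem}
\begin{proof}
Compare with the zero sequences. Then $g_1=f$, $g_2=0$, $\varrho_1=0$ and $U=0$, and \eqref{H} gives \eqref{L3} with $\omega^n=\omega|\Omega|$.
\end{proof}

\begin{remark}
There is no exponential factor, and \eqref{H} was used only with $(\gamma_2,\sigma_2)=(0,0)$. In case (a), the theorem thus holds for arbitrary nodal viscosities in $[\nu_{\min},\nu_{\max}]$. They may jump in space and time, or be computed from a temperature or a phase field.
\end{remark}

\section{Convergence}\label{sec:conv}

From now on $C$ may also depend on $\Omega$ and on the finite element constants. The decomposition used for $g_3$ shows that, for $a,a'\in H^1_0(\Omega)^d$ and $j\ge0$,
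\begin{equation}\label{cons}
\|\cv_R(a)-\cv(a')\|_{-1}\le C\big(\|\nabla a\|+\|\nabla a'\|\big)\|\nabla(a-a')\|+CR^{-j}\|\nabla a'\|\,\big\||a'|^{j+1}\big\|_{L^3},
\end{equation}
because $|a'-T_R(a')|\le R^{-j}|a'|^{j+1}$.

\subsection{Error estimates of arbitrary order}

Let $f^n=f(t_n)$, and suppose that \eqref{model} holds in weak form at each $t_n$, with
\begin{equation}\label{reg}
u\in H^k(0,T;H^1_0)\cap W^{k+1,1}(0,T;L^2)\cap L^\infty(Q),\qquad\sigma,p\in H^k(0,T;L^2).
\end{equation}
Suppose also that $\Ds u(t_n)$ and $\sigma(t_n)$ have nodal values that satisfy the constitutive law. The spatial approximation error is
\[
\Eh=\max_{1\le n\le N}\Big(\|\nabla(u-\Pi u)\|+\|\Ds(u-\Pi u)\|_h+\|\partial_tu-\Pi\partial_tu\|+\|\sigma-P\sigma\|_h+\|p-P_hp\|\Big)(t_n).
\]
For instance, $\Eh=O(h^\ell)$ if $\ell\ge2$, $u\in C([0,T];H^{\ell+1})$ and $\partial_tu,\sigma,p\in C([0,T];H^\ell)$. We extend $u$, $\sigma$ and $p$ to $t<0$ by their Taylor polynomials of degree $k-1$ at $t=0$, and measure the starting error $\I$ against $(\Pi u,P\sigma,P_hp)(t_n)$.

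\begin{theorem}[Optimal error estimate for any contrast]\label{th:err}
Assume \eqref{H}, \eqref{par} and \eqref{reg}. For all $h$ and $\tau$,
\begin{equation}\label{main}
\mathcal N_N(u_h-u,\sigma_h-\sigma,p_h-P_hp)\le C_*\Big(C_\eps\I^2+\kappa\,\eps^{2-2k}\tau^{2k}+\kappa\,\Eh^2+\omega\Big).
\end{equation}
The constant $C_*$ depends on $k$, $\Omega$, the finite element constants, $m$, $T$ and the norms in \eqref{reg}, but not on $M$, $r$, $\eps$, $h$ or $\tau$. In particular, if $\omega=0$, $r=\sqrt{mM}$ and $\eps=c_0/\sqrt\kappa$, then
\[
\mathcal N_N(u_h-u,\sigma_h-\sigma,p_h-P_hp)^{1/2}\le C_*\Big((\sqrt\kappa\,\tau)^k+\sqrt\kappa\,\Eh+C_\eps\I\Big).
\]
\end{theorem}
\begin{proof}
Take $\tilde u^n=\Pi u(t_n)$ and $\tilde p^n=P_hp(t_n)$ for all $n$, and $\tilde\sigma^n=P\sigma(t_n)$ for $n\le0$. For $n\ge1$, let $\tilde\gamma^n$ and $\tilde\sigma^n$ be the nodal values of $\Ds u(t_n)$ and $\sigma(t_n)$. Then \eqref{L3} holds with $\omega^n=\omega|\Omega|$.

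The operator $E$ annihilates polynomials of degree $k-1$, so $Eu$ does not change if we subtract from $u$ its Taylor polynomial. The difference vanishes for $t\le0$, and $|E|_1\le2^k$. Hence $U\le C_*$.

Write $\vartheta=\eps^{1-k}\tau^k$. For $x\in\{\nabla u,\sigma,p\}$, the differences $\delta^kx^n$ vanish for $n\le0$, and
\[
\|\delta^kx^n\|^2\le C\tau^{2k-1}\int_{t_{n-k}}^{t_n}\|\partial_t^kx\|^2\,\mathrm dt .
\]
By \eqref{order}, $\tau[Ex]^2\le C_*\vartheta^2$. Moreover, $\tilde\sigma-P\sigma$ vanishes for $n\le0$ and has norm at most $\Eh$ for $n\ge1$. Therefore
\begin{equation}\label{Eres}
\tau\big([\nabla E\tilde u]^2+[E\tilde\sigma]_h^2+[E\tilde p]^2\big)\le C_*(\vartheta^2+\Eh^2),
\end{equation}
and the same holds with $\delta E$ in place of $E$.

Set $g_2=\Pi(\partial_tu-\tau^{-1}Bu)$. The extended function $\partial_t^ku$ vanishes for $t<0$ and has total variation at most $C_*$ in $L^2(\Omega)$. Let $V_n$ be its variation on $[t_{n-k-1},t_n]$. Subtracting the Taylor polynomial of degree $k$ at $t_n$ gives
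\[
\|\partial_tu(t_n)-\tau^{-1}B_ku^n\|+\tau^{-1}\|\delta^{k+1}u^n\|\le C\tau^{k-1}V_n .
\]
With \eqref{order}, this yields $\tau\sum\|g_2^n\|\le C_*\vartheta$.

Since $(\sigma,\Ds v)=(P\sigma,\Ds v)_h$, the remaining residual in \eqref{S1} is
\begin{align*}
-\langle g_1,v\rangle={}&(\Pi\partial_tu-\partial_tu,v)+r(\nabla E\tilde u,\nabla v)+(\tilde\sigma-P\sigma-\delta E\tilde\sigma,\Ds v)_h\\
&-(\tilde p-p-\delta E\tilde p,\nabla\cdot v)+(\cv_R(\tilde u^\star)-\cv(u),v).
\end{align*}
For the last term we use \eqref{cons} with $j=2k$. Here $R^{-2k}=(\tau/c_0m)^k\le C_*\vartheta$ and $\tilde u^\star-u=(\Pi u-u)-E\tilde u$. Together with \eqref{Eres} and $r^2\le mM$, we find
\[
\tau m^{-1}[g_1]_{-1}^2\le C_*\kappa(\vartheta^2+\Eh^2).
\]
Finally, $P_h\nabla\cdot\tilde u=0$ by \eqref{fortin}, so $\varrho_1=\alpha^{-1}E(\tilde\sigma,\tilde p)+(r\Ds(u-\Pi u),0)$. Thus
\[
\tau\mu^{-1}[\varrho_1]_Y^2\le C\frac{M}{r^2}\,\tau\big([E\tilde\sigma]_h^2+[E\tilde p]^2\big)+CMT\Eh^2\le C_*\kappa(\vartheta^2+\Eh^2).
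\]
Proposition~\ref{prop:pert} and the triangle inequality give \eqref{main}.
\end{proof}

\begin{remark}
The temporal error involves only time derivatives of the solution, so corner singularities affect only $\Eh$. The constitutive law need not be differentiable. The pressure is estimated in a weighted norm. Since $\|q\|^2\le(r+C/\tau)\|q\|_{G^{-1}}^2$, an $L^2(Q)$ estimate follows with the loss of a factor $\tau^{-1/2}$.
\end{remark}

\begin{remark}
If $|\Ds u|\le A$, the law can be changed for $|\gamma|>A$ without affecting the solution. Every law $\sigma=\varphi(|\gamma|)\gamma/|\gamma|$ with $\varphi\in C^1[0,A]$, $\varphi(0)=0$ and $\varphi'>0$ then falls under (b), once $\varphi$ is continued affinely. This covers Carreau fluids that are shear-thickening or have $\nu_\infty=0$.
\end{remark}

\subsection{Low regularity and yield-stress fluids}

The stress of a Bingham fluid cannot be expected to satisfy \eqref{reg}. We now assume only that the solution is strong, in the sense that
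\begin{equation}\label{strong}
u\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1_0),\qquad\sigma,p\in L^2(Q).
\end{equation}
A bar denotes the average over $(t_{n-1},t_n)$. We take $f^n=\bar f^n$, and start from $(u_h^n,\sigma_h^n,p_h^n)=(\Pi u_0,0,0)$ for $n\le0$.

\begin{theorem}[Convergence without further regularity]\label{th:rough}
Let $\A$ be independent of $(x,t)$, and assume \eqref{H}, \eqref{par} and \eqref{strong}. With $r$ and $\eps$ fixed, and $h,\tau\to0$ in any manner,
\[
\limsup_{h,\tau\to0}\Big(\max_{1\le n\le N}\|u(t_n)-u_h^n\|^2+m\sum_{n=1}^N\int_{t_{n-1}}^{t_n}\|\nabla(u(t)-u_h^n)\|^2\,\mathrm dt\Big)\le C_*\omega,
\]
where $C_*$ is independent of $M$, $r$ and $\eps$. Consequently, the schemes of every order converge if $\omega=0$. For the laws in \emph{(d)}, the scheme with $k=1$ converges for every fixed $r\ge m$.
\end{theorem}
\begin{proof}
Extend the solution by $(u_0,0,0)$ for $t\le0$. Take $\tilde u=\Pi\bar u$ and $\tilde p=P_h\bar p$, and let $\tilde\gamma^n,\tilde\sigma^n$ be the averages of $\Ds\bar u^n,\bar\sigma^n$ over the mesh cells. Then $\I=0$ and $U\le C\|\nabla u\|_{L^\infty(0,T;L^2)}$.

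At each node, apply \eqref{H} to $(\gamma_h^n,\sigma_h^n)$ and $(\Ds u,\sigma)(x,t)$, and average over the space-time cell of that node. Jensen's inequality gives \eqref{L3} with
\[
\omega^n=\omega|\Omega|+\frac1\tau\int_{t_{n-1}}^{t_n}\!\int_\Omega|\sigma-\tilde\sigma^n|\,|\Ds u-\tilde\gamma^n|\,\mathrm dx\,\mathrm dt .
\]
Hence $\tau\sum\omega^n\to\omega|Q|$.

We show that the other residuals tend to zero, identifying sequences with piecewise constant functions of time. For $x\in\{\nabla u,\sigma,p\}$, continuity of translations gives $\bar x\to x$ and $\delta\bar x\to0$ in $L^2(Q)$. The projections are uniformly bounded and converge strongly to the identity. Since $|E/\delta|_1\le C$, it follows that
\[
\nabla E\tilde u,\quad E\tilde\sigma,\quad E\tilde p,\quad\Ds\tilde u-\tilde\gamma,\quad\tilde\sigma^\sharp-\sigma,\quad\tilde p^\sharp-p,\quad\nabla(\tilde u^\star-u)
\]
all tend to zero in $L^2(Q)$. The quadrature is exact for the discrete tensors involved, and so $\tau[\varrho_1]_Y^2\to0$.

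Next, $w=\tau^{-1}\delta\bar u$ is the time average of $(u(t)-u(t-\tau))/\tau$. Therefore $w\to\partial_tu$ and $\delta w\to0$ in $L^2(Q)$. By \eqref{close},
\[
\tau^{-1}B\tilde u=\Pi(w+FX\delta w)\to\partial_tu\quad\text{in }L^2(Q).
\]
The convective residual tends to zero by \eqref{cons} with $j=1$, because $R\to\infty$. Subtracting the time average of \eqref{model}, we obtain $\tau[g_1]_{-1}^2\to0$ with $g_2=0$.

Proposition~\ref{prop:pert} now gives the estimate with $\tilde u^n$ in place of $u$. The triangle inequality and $u\in C([0,T];L^2)$ give it for $u$.

For $k=1$ the scheme contains neither $M$ nor $\eps$. In case (d) we may thus apply the estimate with any large $M$, with $\eps=c_0r/M$ and $\omega=2L^2/M$, and let $M\to\infty$.
\end{proof}

\subsection{The dependence on the contrast}

The factor $\eps^{1-k}\sim\kappa^{(k-1)/2}$ in \eqref{order} cannot be improved by choosing a different extrapolation.

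\begin{proposition}[Lower bound for the extrapolation error]\label{prop:sharp}
Let $\kappa\ge100$ and $r=\sqrt{mM}$. Replace $E$ in \eqref{S1}--\eqref{S3} by any real power series $\hat E$ with $|\hat E|_1<\infty$ and $\hat E(0)=1$. Suppose that, for $f=0$ and every linear law satisfying \eqref{H} with $\omega=0$, the scheme has no exponentially growing mode. Then
\[
\sup_{0<x<1}\frac{|\hat E(x)|}{(1-x)^k}\ge\frac{\kappa^{(k-1)/2}}{10\cdot4^k}.
\]
\end{proposition}
\begin{proof}
The set $\{\lambda\in\mathbb C:\operatorname{Re}\lambda\ge m|\lambda|^2+1/M\}$ is a disc with real diameter $[\lambda_-,\lambda_+]$, where $0<\lambda_-\le2/M$ and $\lambda_+\ge1/(2m)$. Identify a plane of symmetric matrices isometrically with $\mathbb C$. For $\lambda$ in the disc, the law given by $\gamma=\lambda\sigma$ on this plane and $\gamma=(\operatorname{Re}\lambda)\sigma$ on its orthogonal complement satisfies \eqref{H} with $\omega=0$.

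Spatially constant stresses do not contribute to \eqref{S1}. So, if $\hat E(\zeta)=-\alpha r\lambda$ for some $|\zeta|<1$, then $\zeta\ne0$, and $u_h=0$, $p_h=0$, $\sigma_h^n=\zeta^{-n}$ is a growing mode. With $a_\pm=\alpha r\lambda_\pm$, the function $\hat E$ therefore omits the disc with diameter $[-a_+,-a_-]$. In other words,
\[
\phi=\frac{\hat E+a_-}{\hat E+a_+}
\]
is analytic with positive real part in the unit disc. Harnack's inequality gives, for $0<t<1$,
\[
\phi(1-t)\ge\frac t2\,\phi(0)\ge\frac t{2(1+a_+)} .
\]
Now $\mu=\kappa^{-1/2}\le1/10$, $a_-\le2\alpha\mu$ and $a_+\ge\alpha/(2\mu)\ge1/2$. If $|\hat E(1-t)|\le\alpha\mu$, then $\phi(1-t)\le6\alpha\mu/a_+$, and so $t\le36\alpha\mu<4\mu$. Hence $|\hat E(1-4\mu)|>\alpha\mu$, which is the claim.
\end{proof}

For $k\ge2$, no extrapolation of order $k$ with fixed coefficients, such as the classical $\hat E=\delta^k$, can thus be stable in this scheme for all contrasts. The proposition concerns this family of schemes and the whole class \eqref{H}. It is not a lower bound for all algorithms.

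\section{Summary of theoretical results}\label{sec:sum}

Table~\ref{tab} lists what has been proved. All entries concern the fully discrete Navier--Stokes problem in two or three dimensions, with no relation between $\tau$ and $h$. The rates assume the regularity of Theorem~\ref{th:err} and starting values of matching accuracy.

\begin{table}[ht]
\centering
\caption{Results for the segregated schemes \eqref{S1}--\eqref{S3}.}\label{tab}
\small
\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Constitutive law}&\textbf{Order}&\textbf{Stability}&\textbf{Convergence}\\
\hline
Bounded viscosity field&any $k$&unconditional&$\tau^k+h^\ell$\\
Carreau; strongly monotone and Lipschitz&any $k$&unconditional&$\tau^k+h^\ell$\\
Bingham; class (d)&$k=1$&unconditional&to strong solutions\\
Bingham; class (d)&$k\ge2$&unconditional&up to $O(M^{-1/2})$\\
\hline
\end{tabular}
\end{table}

\section{On the implementation}\label{sec:impl}

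\subsection{Matrix structure}

Let $\mathbf M$ and $\mathbf D$ be the scalar mass and stiffness matrices. In \eqref{S1}, each velocity component is found from the same matrix $\tau^{-1}\mathbf M+r\mathbf D$, at every step and for every $k$. Step \eqref{S3} reads
\[
p_h^n=p_h^{\star n}-\alpha\big(rP_h\nabla\cdot u_h^n+\tau^{-1}\psi\big),\qquad(\nabla\psi,\nabla q)=(\nabla\cdot u_h^n,q)\quad\forall q\in Q_h .
\]
It takes one Poisson solve and one mass solve. The number of global solves per step is thus $d+2$, regardless of the order, the contrast and the rheology.

The history need not be stored. The average obeys $Fx^n=\rho Fx^{n-1}+\eps x^{n-1}$, so $O(k)$ vectors per field suffice. Their initial values follow from the finite sum $F=z\sum_{j<k}(-\rho\delta/\eps)^j$, which is valid on polynomials of degree less than $k$.

\subsection{Generalised Newtonian fluids}

At each node, \eqref{S2} is the equation $\sigma+\alpha r\gamma=\Xi$, with $\Xi=\sigma_h^{\star n}+\alpha r\Ds u_h^n$ known. For a given viscosity, $\gamma=\Xi/(2\nu+\alpha r)$. For a Carreau fluid, $\gamma$ is parallel to $\Xi$ and its length solves a monotone scalar equation. For a Bingham fluid with yield stress $\sigma_y$,
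\[
\gamma=\frac{\max\{|\Xi|-\sigma_y,0\}}{2\nu+\alpha r}\,\frac{\Xi}{|\Xi|}.
\]
The viscosity is never differentiated, smoothed or projected.

\section{Concluding remarks}\label{sec:end}

Variable viscosity does not force a choice between high order, unconditional stability and full decoupling. One constant-coefficient sweep per time step achieves all three, for any strongly monotone Lipschitz law. The contrast enters the temporal error only through the product $\sqrt\kappa\,\tau$.

Some questions are not settled here. We have not optimised the constant $c_0$, and we report no computations, so the best practical parameters remain to be found. The pressure estimate is of full order only in a weighted norm. The convergence results assume a strong solution and a positive monotonicity constant $m$. Outflow conditions, variable density and variable time steps would each need further arguments.

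\end{document}
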